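\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ex@ss}{}
\DeclareMathOperator{\exc}{exc}

\title{Supported degree sequences and the exact\\ supported co-degree threshold for Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $k\ge3$ and $\ell\in[k-1]$, and all large $n$ divisible by $k-\ell$, we determine the minimum supported co-degree that forces a Hamilton $\ell$-cycle in an $n$-vertex $k$-graph with no isolated vertices. With $t=\lfloor\frac{k}{k-\ell}\rfloor(k-\ell)$, the threshold is $n-\lfloor n/t\rfloor-(k-2)$, unless $k=2\ell+1$ and $n/t$ is odd, when it is larger by one. This sharpens a theorem of Letzter and Ranganathan and settles the cases they left open.

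We deduce this from a stronger theorem, in which the bound $(1-1/t)n$ is imposed only on the minimum degree of the shadow graph. Larger supported sets may have far fewer neighbours, and we characterise the non-Hamiltonian hypergraphs satisfying these weaker conditions. For tight cycles it suffices that the shadow has minimum degree at least $(1-1/k)n$ and that, for $2\le i<k$, every supported $i$-set has at least $(\max\{1-i/k,1/2\}+\eps)n$ neighbours. This also contains the asymptotic co-degree theorem of R\"odl, Ruci\'nski and Szemer\'edi.
\end{abstract}

\tableofcontents

\section{Introduction}

Dirac's theorem~\cite{Dirac}, that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices, has many analogues for $k$-uniform hypergraphs, or \emph{$k$-graphs}. Let $k\ge3$ and $\ell\in[k-1]$, and write
\[
d=k-\ell\qquad\text{and}\qquad t=\floor{k/d}d.
\]
A \emph{Hamilton $\ell$-cycle} in a $k$-graph $G$ of order $n$, where $d$ divides $n$, is a cyclic ordering $v_1\dots v_n$ of its vertices such that $v_{id+1}\dots v_{id+k}$ is an edge for every $i$. It is \emph{tight} if $\ell=k-1$ and \emph{loose} if $\ell=1$.

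The classical results assume that every $(k-1)$-set lies in many edges. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS08} showed that minimum co-degree $n/2+o(n)$ forces a tight Hamilton cycle, asymptotically matching a construction of Katona and Kierstead~\cite{KK}. (An exact version for all $k$ has recently been announced; see~\cite{Zhang}.) When $d\nmid k$ the threshold is $n/(t+d)+o(n)$, by a series of papers that began with K\"uhn and Osthus~\cite{KO} and concluded with K\"uhn, Mycroft and Osthus~\cite{KMO}.

Balogh, Lemons and Palmer~\cite{BLP} introduced a weaker kind of condition. A set of vertices is \emph{supported} if it lies in an edge. A \emph{neighbour} of a supported set $S$ is a vertex $v\notin S$ for which $S\cup\{v\}$ is supported. For $i\in[k-1]$, let $\delta_i^*(G)$ be the least number of neighbours of a supported $i$-set. Then $\delta^*(G)=\delta^*_{k-1}(G)$ is the \emph{minimum supported} (or \emph{positive}) \emph{co-degree}.

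Suppose that $G$ has no isolated vertices. Following work of Halfpap and Magnan~\cite{HM} on loose cycles in $3$-graphs, and a conjecture of Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS} on tight cycles, Mycroft and Z\'arate-Guer\'en~\cite{MZ} proved that $\delta^*(G)\ge(1-1/t)n+o(n)$ forces a Hamilton $\ell$-cycle. Letzter and Ranganathan~\cite{LR} improved this to $\delta^*(G)\ge n-\floor{n/t}-(k-3)$ for $(k,\ell)\ne(3,1)$, which is within one of the truth. In an appendix they sketch how to save the last unit when $t\ge\ell+2$ or $\ell=k-1$, and they leave the remaining cases open. They also report that Mycroft and Z\'arate-Guer\'en have proved that $\delta^*(G)\ge n/2$ suffices for $(k,\ell)=(3,1)$. Our first result gives the threshold in every case.

\begin{thm}\label{thm:exact}
Let $k\ge3$ and $\ell\in[k-1]$, and let $n$ be sufficiently large and divisible by $k-\ell$. The least integer $D$ such that every $n$-vertex $k$-graph $G$ with no isolated vertices and $\delta^*(G)\ge D$ has a Hamilton $\ell$-cycle is
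\[
D=\begin{cases}n-\floor{n/t}-(k-3)&\text{if $k=2\ell+1$ and $n/t$ is odd,}\\ n-\floor{n/t}-(k-2)&\text{otherwise.}\end{cases}
\]
\end{thm}

In particular, for loose cycles in $3$-graphs the threshold is $n/2-1$ when $4$ divides $n$.

Our main theorem shows that most of this hypothesis is unnecessary. The \emph{shadow} $\partial G$ is the graph on $V(G)$ whose edges are the supported pairs. It turns out that a bound of the order $(1-1/t)n$ is needed only for $\delta(\partial G)$. To state the requirements on larger sets, put $g=(t-\ell)t/d$ and
\[
w_j=\begin{cases}\frac1t&1\le j\le g,\\[2pt] \frac1{t+d}&g<j\le k,\end{cases}
\qquad \sigma_i=w_1+\dots+w_i,\qquad
\tau=\begin{cases}\frac12&\ell\ge2,\\[2pt] \frac12\left(1-\frac1t\right)&\ell=1.\end{cases}
\]
We have $\sigma_k=1$, and $\sigma_i=i/k$ for tight cycles. Call an $n$-vertex $k$-graph $G$ \emph{exceptional} if $k=2\ell+1$, the number $n/t$ is an odd integer, and one of the following holds.
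\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} Some set of $n/t+1$ vertices induces a perfect matching in $\partial G$.
\item\label{X2} $k=3$, and there are disjoint sets $U_1,U_2$ of size $n/2-1$ with no edge of $\partial G$ between them.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $k\ge3$, $\ell\in[k-1]$ and $\eps>0$, and let $n$ be sufficiently large and divisible by $k-\ell$. Let $G$ be an $n$-vertex $k$-graph with
\begin{equation}\label{eq:deg}
\delta(\partial G)\ge\Big(1-\frac1t\Big)n\qquad\text{and}\qquad\delta_i^*(G)\ge\big(\max\{1-\sigma_i,\tau\}+\eps\big)n\quad\text{for }2\le i\le k-1.
\end{equation}
Then $G$ has a Hamilton $\ell$-cycle if and only if it is not exceptional.
\end{thm}

The bound on $\delta(\partial G)$ is exactly best possible, and $1-\sigma_i$ cannot be lowered whenever it exceeds $\tau$. The co-degree required in \eqref{eq:deg} for tight cycles is only $(1/2+\eps)n$, which is also asymptotically best possible. Thus Theorem~\ref{thm:main} contains both the theorem of~\cite{LR} and that of~\cite{RRS08}, and for $(k,\ell)=(3,1)$ it contains that of~\cite{KO}. Degree sequences of this kind were introduced by Keevash and Mycroft~\cite{KM}, who showed that $\delta_i^*\ge(1-i/k)n$ for all $i$ gives an almost perfect matching. If one keeps track only of the shadow and the co-degree, the answer is sharp for every $k$ and $\ell$.

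\begin{cor}\label{cor:two}
Let $\theta=1/2$ if $(k,\ell)=(3,2)$, let $\theta=1-\frac3{2t}$ if $k=2\ell+1$, and let $\theta=1-\frac2t$ otherwise. For $\eps>0$ and large $n$ divisible by $k-\ell$, every non-exceptional $n$-vertex $k$-graph $G$ with $\delta(\partial G)\ge(1-1/t)n$ and $\delta^*(G)\ge(\theta+\eps)n$ has a Hamilton $\ell$-cycle. The first bound cannot be lowered by one, and $\theta$ cannot be replaced by a smaller constant.
\end{cor}

We use the absorption method of~\cite{RRS06} and the weighted fractional matchings of~\cite{MZ}. The division into extremal and non-extremal cases, and the use of edges and two-edge paths of the shadow to correct the size of a sparse set, follow~\cite{LR}. The extremal analysis there relies on certain auxiliary hypergraphs being almost complete, which fails under \eqref{eq:deg}. We replace it by an absorption argument that works across a partition. The general frameworks of Lang and Sanhueza-Matamala~\cite{LS1,LS2} are related to our non-extremal case, but they require robust hypotheses that fail near the extremal examples. Our proof does not depend on the Hamiltonicity theorems mentioned above.

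\paragraph{Organisation of the paper.}
Section~\ref{sec:overview} gives the constructions and reduces our results to three theorems. Sections~\ref{sec:prelim}--\ref{sec:span} develop tools common to all three, and Sections~\ref{sec:nonext}--\ref{sec:cut} prove them. Section~\ref{sec:open} lists two open problems.

\section{Overview}\label{sec:overview}

\subsection{Extremal lower bound constructions}\label{sec:lower}

Write $q=t/d$ and $r=k-t$, so that $0\le r<d$ and $\ell<t\le k$. A \emph{window} is an interval of integers $[id+1,id+k]$ with $i\in\mathbb Z$. An integer is \emph{heavy} if it is congruent to one of $1,\dots,r$ modulo $d$, and \emph{light} otherwise. A light integer lies in $q$ windows and a heavy one in $q+1$. Each window contains $q(d-r)=g$ light integers and $(q+1)r=k-g$ heavy ones. Note that $k=2\ell+1$ if and only if $g=1$, that is, if and only if $t=d=\ell+1$.

\begin{obs}\label{obs:space}
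If a set $A$ meets every edge of an $n$-vertex $\ell$-cycle in at most $i$ vertices, then $|A|\le\sigma_in$.
\end{obs}
\begin{proof}
The degrees of the vertices of $A$ sum to at most $in/d$. All degrees are at least $q$, so $|A|\le in/t$, which is the assertion for $i\le g$. Only $gn/t$ vertices have degree $q$, so also $(q+1)|A|-gn/t\le in/d$. This rearranges to the assertion for $i>g$.
\end{proof}

The following are the space barriers of~\cite{KM}; the case $i=1$ is used in~\cite{HM,ILMPS,MZ,LR}.

\begin{ex}\label{ex:space}
For $i\in[k-1]$, take a set $A$ of $\floor{\sigma_in}+1$ of the $n$ vertices, and let $G_i$ consist of all $k$-sets with at most $i$ vertices in $A$. It has no Hamilton $\ell$-cycle, by Observation~\ref{obs:space}. We have $\delta_j^*(G_i)=n-j$ for $j<i$, and $\delta_j^*(G_i)=n-|A|-(j-i)$ for $j\ge i$. So if $1-\sigma_i>\tau$ and $\eps$ is small, then $G_i$ satisfies every condition in \eqref{eq:deg} except the one on $i$-sets. In particular, $\delta(\partial G_1)=n-\floor{n/t}-1$ and $\delta^*(G_1)=n-\floor{n/t}-(k-1)$.
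\end{ex}

\begin{ex}[\cite{LR}]\label{ex:match}
Let $k=2\ell+1$ and let $n/t$ be odd. Fix a perfect matching on a set $A$ of $n/t+1$ vertices, and take all $k$-sets whose intersection with $A$ is contained in a pair of the matching. This $k$-graph satisfies \ref{X1} and has $\delta^*=n-n/t-(k-2)$.
\end{ex}

\begin{ex}[\cite{KK}]\label{ex:KK}
For large $n$ there is a $k$-graph with no tight Hamilton cycle in which every $(k-1)$-set lies in at least $n/2-k$ edges. It has $\delta_j^*=n-j$ for all $j\le k-2$.
\end{ex}

Two complete $3$-graphs of order $n/2+1$ sharing two vertices satisfy \ref{X2}; this example is attributed in~\cite{LR} to Mycroft and Z\'arate-Guer\'en.

\begin{obs}\label{obs:exc}
An exceptional $k$-graph $G$ has no Hamilton $\ell$-cycle, and $\delta(\partial G)\le(1-1/t)n$.
\end{obs}
\begin{proof}
For the degree bound, consider a vertex of the matching in \ref{X1}, or of $U_1$ in \ref{X2}. Suppose that $C$ is a Hamilton $\ell$-cycle. It has $n/t$ edges, each containing exactly one vertex of degree one.

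Under \ref{X1}, each matched pair therefore meets at least two edges of $C$, while no edge meets two pairs. So $C$ has at least $n/t+1$ edges, a contradiction. Under \ref{X2}, deleting the two vertices outside $U_1\cup U_2$ disconnects $\partial C$. Both must then have degree two in $C$, and their deletion leaves two components of odd order. But $|U_1|$ is even.
\end{proof}

\subsection{Proof of the main results using three key theorems}

In the next three theorems $1/n\ll\mu\ll\eps\ll1/k$, the integer $n$ is divisible by $d$, and $G$ is an $n$-vertex $k$-graph satisfying \eqref{eq:deg}. A \emph{sparse set} is a set of $\floor{n/t}$ vertices containing at most $\mu n^2$ supported pairs. When $(k,\ell)=(3,1)$, a \emph{sparse cut} is a partition of $V(G)$ into two halves with at most $3\mu n^2$ supported pairs between them.

\begin{thm}\label{thm:nonext}
If $G$ has no sparse set and, in case $(k,\ell)=(3,1)$, no sparse cut, then $G$ has a Hamilton $\ell$-cycle.
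\end{thm}

\begin{thm}\label{thm:set}
If $G$ has a sparse set, then it has a Hamilton $\ell$-cycle or is exceptional.
\end{thm}

\begin{thm}\label{thm:cut}
If $(k,\ell)=(3,1)$ and $G$ has a sparse cut, then it has a Hamilton $\ell$-cycle or is exceptional.
\end{thm}

Since we may decrease $\eps$, these theorems and Observation~\ref{obs:exc} prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
We have $\sigma_2=3/(2t)$ if $k=2\ell+1$, and $\sigma_2=2/t$ otherwise. It follows that $1-\sigma_2\ge\tau$ unless $(k,\ell)=(3,2)$, so $\theta=\max\{1-\sigma_2,\tau\}$. As $\delta_i^*(G)\ge\delta^*(G)$ for all $i$, Theorem~\ref{thm:main} applies. Sharpness is shown by $G_1$ and $G_2$ from Example~\ref{ex:space}, with Example~\ref{ex:KK} in place of $G_2$ when $(k,\ell)=(3,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bounds come from $G_1$ and Example~\ref{ex:match}. Suppose that $G$ has no isolated vertices and $\delta^*(G)\ge D$. Every vertex lies in a supported $(k-1)$-set, so $\delta(\partial G)\ge D+k-2\ge(1-1/t)n$. The last inequality is strict if $k=2\ell+1$ and $n/t$ is odd, so $G$ is not exceptional. As $\theta<1-1/t$, Corollary~\ref{cor:two} applies.
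\end{proof}

\subsection{Proof overview}

In all three cases we build a cycle in which, outside a short initial piece, every $t$th vertex comes from a set $A$ and the others come from a set $B$. In the non-extremal case $A=B$. In the extremal cases $A$ and $B$ are disjoint, and the initial piece is used to bring their sizes into exactly the right ratio.

Every edge of such a cycle meets $A$, so we only need to control supported sets that meet $A$. If each of these has more than $|B|/2$ neighbours in $B$, then connectors and absorbers can be built one vertex at a time, each vertex lying in the intersection of two neighbourhoods. (Loose cycles in the non-extremal case need a separate construction.) The bounds $1-\sigma_i$ are used to cover almost all remaining vertices by long paths.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on $k$ and $\ell$ are fixed, and $G$ is an $n$-vertex $k$-graph on $V$ without isolated vertices. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. Constants in $O(\cdot)$ depend only on $k$. The set of neighbours of a supported set $S$ is $N(S)$. All other vertices, including those of $S$, are its \emph{non-neighbours}. If $S\subseteq S'$ then $N(S')\subseteq N(S)$. So under \eqref{eq:deg}, every supported set of size less than $k$ has at least $(\tau+\eps)n>n/4$ neighbours.

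We use the following two facts about windows repeatedly.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} A window contains exactly $q$ multiples of $d$, and hence exactly one multiple of $t$.
\item\label{W2} If $d\mid p$, then the first window containing $p$ starts at $p-t+1$, and the last ends at $p+\ell$.
\end{enumerate}

A \emph{walk} is a sequence $v_0\dots v_p$ of vertices, with $p\ge t$ and $d\mid p$, such that for each window $W$ the entries with positions in $W\cap[0,p]$ are distinct and form a supported set. A \emph{segment} is a walk with no repeated vertex. The \emph{head} of a walk consists of its first $\ell+1$ entries, and the \emph{tail} of its last $t$ entries. Both are supported, by \ref{W2}.

A non-empty sequence $C$ \emph{joins} a walk $P$ to a walk $Q$ if $PCQ$ is a walk. By \ref{W2}, this depends only on $C$, the tail of $P$ and the head of $Q$. No window contains both ends of a walk, so if $C_i$ joins $P_i$ to $P_{i+1}$ for each $i$, then $P_1C_1P_2C_2\dots P_j$ is a walk. If $P$ is a segment and an ordering $C$ of $V\setminus V(P)$ joins $P$ to itself, then $PC$ gives a Hamilton $\ell$-cycle.

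A \emph{frame} is a pair $(A,B)$ of subsets of $V$ that are either equal or disjoint. The following terms are relative to a frame.
\begin{itemize}
\item A \emph{unit} is a $t$-set $\{a,b_1,\dots,b_{t-1}\}$ with $a\in A$ and all $b_i\in B$. A set is \emph{balanced} if it is a disjoint union of units.
\item A sequence of consecutively indexed vertices $v_i$ \emph{follows the pattern} if $v_i\in A$ whenever $t\mid i$, and $v_i\in B$ otherwise.
\item A walk $v_0\dots v_p$ is \emph{regular} if it follows the pattern and $t\mid p$. A \emph{connector} is a sequence $v_1\dots v_s$ of distinct vertices that follows the pattern and has $t\mid s+1$. The union of a regular segment and a disjoint connector is balanced.
\item An \emph{absorber} for a unit $T$ is a regular segment $R$, disjoint from $T$, such that some segment on $V(R)\cup T$ has the same head and tail as $R$.
\end{itemize}

\subsection{Preliminary results}

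\begin{obs}\label{obs:colour}
There is a colouring $\chi:\mathbb Z\to[k]$ such that every window receives every colour once, $\chi^{-1}(1)=t\mathbb Z$, and colour $j$ takes up a proportion $w_j$ of every interval of length $t(t+d)$.
\end{obs}
\begin{proof}
Colour the light integers cyclically with $1,\dots,g$, giving $0$ colour $1$, and colour the heavy integers cyclically with $g+1,\dots,k$. A window contains $g$ consecutive light integers and $k-g$ consecutive heavy ones. The two colourings have periods $t$ and $t+d$.
\end{proof}

The next lemma is a form of the supersaturation argument of Erd\H os~\cite{Erdos}. It lets us reuse vertices when designing connectors and absorbers.

\begin{lem}\label{lem:clone}
Let $1/n\ll c'\ll c,1/s$, and let $\omega$ be a word of length $s$ whose letters are $h$ variables, each occurring at least once.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose that $t\mid s+1$, and that at least $cn^h$ substitutions of vertices for the variables make $\omega$ follow the pattern of a connector and join $P$ to $Q$. Then at least $c'n^s$ connectors of length $s$ join $P$ to $Q$.
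\item Let $\omega^+$ be obtained from $\omega$ by permuting its letters and inserting the vertices of a unit $T$, keeping the first $\ell+1$ and the last $t$ letters in place. Suppose that at least $cn^h$ substitutions make $\omega$ a regular walk and $\omega^+$ a walk. Then $T$ has at least $c'n^s$ absorbers on $s$ vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal T\subseteq V^h$ be the set of these substitutions. By $h$ applications of Jensen's inequality, there are at least $c^{s^h}n^{hs}$ arrays $(x_{j,i})_{j\in[h],i\in[s]}$ of vertices such that every choice of one entry from each row lies in $\mathcal T$. Given such an array, replace the $i$th letter of $\omega$ by $x_{j,i}$, where that letter is the $j$th variable. In (ii), carry these replacements over to $\omega^+$.

No variable occurs twice in a window. So the entries in any window agree with those under some member of $\mathcal T$, and we again obtain walks, with the same pattern. At least $c^{s^h}n^s$ different sequences arise in this way, and at most $(s^2+st)n^{s-1}$ of them repeat a vertex or meet $T$.
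\end{proof}

We also need the weak regularity lemma. Disjoint sets $V_1,\dots,V_k$ form a \emph{$\zeta$-regular} tuple if, for all $V_i'\subseteq V_i$ with $|V_i'|\ge\zeta|V_i|$, the densities of edges across $(V_1',\dots,V_k')$ and $(V_1,\dots,V_k)$ differ by at most $\zeta$.

\begin{lem}[see~\cite{Chung}]\label{lem:reg}
For $\zeta>0$ there is $J_0$ such that the following holds. Let $H$ be a sufficiently large $k$-graph with a partition of $V(H)$ into at most two classes. There is a partition $V_0,V_1,\dots,V_J$ of $V(H)$ with $1/\zeta\le J\le J_0$ and $|V_0|\le\zeta|V(H)|$, such that the \emph{clusters} $V_1,\dots,V_J$ have equal size, each lies in one class, and all but $\zeta J^k$ ordered $k$-tuples of distinct clusters are $\zeta$-regular.
\end{lem}

\subsection{Probabilistic tools}

The following selection argument is from~\cite{RRS06}.

\begin{lem}\label{lem:select}
Let $1/n\ll\rho\ll c,1/s,1/k$. Suppose we are given at most $n^{2k}$ families, each consisting of at least $cn^s$ sequences of $s$ distinct vertices. Then their union contains a collection of at most $\rho n$ pairwise disjoint sequences that includes at least $c\rho n/4$ members of each family.
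\end{lem}
\begin{proof}
Sample $M=\floor{\rho n}$ members of $V^s$ independently and uniformly. By Chernoff's bound, with probability $1-o(1)$ at least $cM/2$ samples lie in each family. By Markov's inequality, with probability at least $1/2$ at most $\rho s^2M$ pairs of samples intersect. Delete one sample from each such pair, and all samples that lie in no family.
\end{proof}

\section{Connectors and absorbers}\label{sec:conn}

\subsection{Rich vertices}

Given a frame $(A,B)$, a vertex is \emph{$\eps$-rich} if every supported set of size less than $k$ that contains it has at least $(1/2+\eps)|B|$ neighbours in $B$. The device below of moving between two edges through a common third one is adapted from~\cite{ILMPS,LR}.

\begin{lem}\label{lem:rich}
There are $s_1,s_2$, depending only on $k$ and $\ell$, such that the following holds for $1/n\ll c\ll\eps,1/k$. Let $(A,B)$ be a frame with $|A|,|B|\ge\eps n$ in which every vertex of $A$ is $\eps$-rich.
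\begin{enumerate}[label=\rm(\roman*)]
\item If the last vertex of a segment $P$ and the first vertex of a segment $Q$ are $\eps$-rich, then at least $cn^{s_1}$ connectors of length $s_1$ join $P$ to $Q$.
\item If every $t-1$ vertices of $B$ have at least $\eps n$ common neighbours in $A$, then every unit has at least $cn^{s_2}$ absorbers on $s_2$ vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Any two supported sets of size less than $k$, each containing a rich vertex, have at least $2\eps^2n$ common neighbours in $B$. Every vertex chosen in $B$ below is subject to at most two conditions of this kind. Hence it suffices to describe the choices, regard the chosen vertices as variables, and apply Lemma~\ref{lem:clone}.

For $x\in A$, an \emph{$x$-walk} is a sequence of at least $k-1$ vertices of $B$ in which any $k-1$ consecutive entries form an edge with $x$. If the length of an $x$-walk $Y$ is divisible by $t-1$, split it into blocks of length $t-1$, and let $x*Y$ be obtained by inserting $x$ between consecutive blocks. By \ref{W1}, $x\,(x*Y)\,x$ is a regular walk.

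Let $Y=y_1\dots y_{k-1}$ and $Y'=y_1'\dots y_{k-1}'$ be $x$-walks. For $j=1,\dots,k-1$ in turn, choose
\[
z_j\in B\cap N(xz_1\dots z_{j-1}y_{j+1}\dots y_{k-1})\cap N(xz_1\dots z_{j-1}y'_{j+1}\dots y'_{k-1}).
\]
Change the entries of $Y$ to $z_1,\dots,z_{k-1}$ one at a time, and then change these to the entries of $Y'$ in reverse order. This gives a list of $2k-1$ tuples from $Y$ to $Y'$, each forming an edge with $x$, in which consecutive tuples differ in at most one coordinate. Write each tuple $t-1$ times and concatenate. Any $k-1$ consecutive entries of the result form one of the tuples, up to order. So the result is an $x$-walk, of length $(2k-1)(k-1)(t-1)$. We call it a \emph{bridge} and denote it by $[Y,Y']$.

For (i), choose $x\in A$. Choose $y_1,\dots,y_{k-1}\in B$ in order, so that $y_j$ is a neighbour both of $\{x,y_1,\dots,y_{j-1}\}$ and of the last $k-1$ entries (or all entries, if there are fewer) of the sequence $\mathrm{tail}(P)\,y_1\dots y_{j-1}$. The latter set contains the last vertex of $P$. Symmetrically, choose $y'_{k-1},\dots,y'_1\in B$ so that they form an edge with $x$, and any at most $k$ consecutive entries of $y_1'\dots y_{k-1}'\,\mathrm{head}(Q)$ are distinct and form a supported set.

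Then $C=x*[Y,Y']$ joins $P$ to $Q$. Indeed, by \ref{W2}, a window containing the last position of $P$ lies within $\mathrm{tail}(P)\,y_1\dots y_\ell$. A window containing the first position of $Q$ lies within $y'_{k-t+1}\dots y'_{k-1}\,\mathrm{head}(Q)$. By \ref{W1}, every other window meeting $C$ consists of $x$ and $k-1$ consecutive entries of the bridge.

For (ii), let $T=\{a,b_1,\dots,b_{t-1}\}$ be a unit. Choose a common neighbour $x\in A$ of $b_1,\dots,b_{t-1}$, and a tuple $Y_0\in B^{k-1}$ forming an edge with $x$ and also with $a$. For each $i\in[t-1]$ we find $Y_i,Y_i'\in B^{k-1}$ such that both $Y_iY_i'$ and $Y_ib_iY_i'$ are $x$-walks. First choose the last $k-2$ entries of $Y_i$ so that they form an edge with $x$ and $b_i$, and then choose its first entry so that $Y_i$ is an $x$-walk. Then choose the entries of $Y_i'$ in order; each is subject to one condition from each of the two sequences. Let
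\[
Y=[Y_0,Y_1][Y_1',Y_2]\cdots[Y_{t-1}',Y_0],\qquad Y^+=[Y_0,Y_1]\,b_1\,[Y_1',Y_2]\,b_2\cdots b_{t-1}\,[Y_{t-1}',Y_0].
\]
Both are $x$-walks of length divisible by $t-1$, and $Y^+$ has one more block than $Y$.

Put $\omega=x\,(x*Y)\,x$, and let $\omega^+$ be $x\,(x*Y^+)\,x$ with the copy of $x$ at position $t$ replaced by $a$. A window containing position $t$ uses only the first $2(t-1)$ entries of $Y^+$. These lie in the initial $t-1$ copies of $Y_0$, so the window consists of $a$ and $Y_0$. Thus $\omega^+$ is a walk. It has the same head and tail as $\omega$, and its letters are those of $\omega$ together with $T$.
\end{proof}

\subsection{Loose cycles}

When $\ell=1$ we have $t=d=k-1$ and $\tau<1/2$. Here we exploit the freedom to choose which vertices of an edge it shares with the adjacent edges, as is usual for loose cycles (see~\cite{KO,KMO}).

\begin{lem}\label{lem:loose}
Let $\ell=1$. There are $s_1,s_2$, depending only on $k$, such that the following holds for $1/n\ll c\ll\mu,1/k$. Suppose that $\delta^*(G)\ge n/4$ and that
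\begin{itemize}
\item[\rm(L)] for all $x_1,\dots,x_t\in V$, at least $\mu n^t$ tuples in $N(x_1)\times\dots\times N(x_t)$ have distinct entries and form a supported set.
\end{itemize}
Then, in the frame $(V,V)$, any two segments are joined by at least $cn^{s_1}$ connectors of length $s_1$, and every unit has at least $cn^{s_2}$ absorbers on $s_2$ vertices.
\end{lem}
\begin{proof}
A \emph{loose walk} is a sequence $v_1\dots v_{ht+1}$ in which $v_{it+1}\dots v_{it+k}$ is an edge for $0\le i<h$. By (L), for any $v,v'\in V$ there are at least $\mu n^2$ supported pairs $(u,u')\in N(v)\times N(v')$. Extending $vu$, $uu'$ and $u'v'$ to edges, we see that a proportion at least $\mu4^{-3k}$ of all choices of interior vertices give a three-edge loose walk from $v$ to $v'$. We again use Lemma~\ref{lem:clone}.

To join $P$ to $Q$, choose a neighbour $v$ of the tail of $P$. Choose a vertex $v'$ and a $(k-3)$-tuple $Z$ which form an edge with the head of $Q$. A three-edge loose walk from $v$ to $v'$, followed by $Z$, has length $4t-1$ and joins $P$ to $Q$.

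Now let $T=\{x_1,\dots,x_t\}$. Choose a tuple $(u_1,\dots,u_t)$ as in (L) and a neighbour $u_0$ of $\{u_1,\dots,u_t\}$, and let $Z_0=u_3\dots u_t$. For $i\in[t]$, choose a vertex $u_i'$ and a $(k-3)$-tuple $Z_i$ forming an edge with $x_i$ and $u_i$, and choose a neighbour $x_i'$ of $\{u_i,u_i'\}\cup Z_i$. The following are loose walks:
\begin{align*}
W_0&=u_1\,Z_0\,u_0\,u_2,& W_0^+&=u_1\,Z_0\,u_2\,u_0\,Z_0\,u_1\,u_2,\\
W_i&=u_i'\,Z_i\,u_i\,x_i'\,Z_i\,u_i\,u_i',& W_i^+&=u_i'\,Z_i\,x_i\,u_i\,Z_i\,x_i'\,u_i'\qquad(i\in[t]).
\end{align*}
For each $i\ge0$, the walks $W_i$ and $W_i^+$ have the same first and last letters. Passing from $W_0$ to $W_0^+$ adds one copy of each of $u_1,\dots,u_t$. For $i\ge1$, passing from $W_i$ to $W_i^+$ exchanges a copy of $u_i$ for $x_i$.

Link $W_0,\dots,W_t$ by three-edge loose walks into one loose walk from $u_1$ to $u_t'$. Put a neighbour of $u_1$ in front of it, and append $t-1$ vertices forming a supported set with $u_t'$. This is a regular walk $\omega$, and replacing every $W_i$ by $W_i^+$ gives the required $\omega^+$.
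\end{proof}

\section{Spanning segments}\label{sec:span}

\subsection{Weighted fractional matchings}

Fix a frame $(A,B)$ and a set $U\subseteq A\cup B$. Given $\phi:U\to[0,\infty)$, the \emph{cost} of an ordered edge $(v_1,\dots,v_k)$ inside $U$ is $\sum_jw_j\phi(v_j)$. We call $U$ \emph{$\gamma$-spacious} if, whenever $\phi$ has mean less than $1-\gamma/2$, at least $\gamma^3n^k$ ordered edges in $U^k\cap(A\times B^{k-1})$ have cost less than $1$. This is a robust dual form of having an almost perfect weighted fractional matching in the sense of~\cite{MZ}, with different weights.

\begin{lem}\label{lem:cover}
Let $1/n\ll\gamma\ll1/k$. If $U$ is $\gamma$-spacious, then it contains at most $\gamma^2n$ disjoint regular segments that cover all but at most $\gamma n$ of its vertices.
\end{lem}
\begin{proof}
Taking $\phi=0$ shows that $|U|\ge\gamma n$. Let $1/n\ll\zeta\ll\gamma$, and apply Lemma~\ref{lem:reg} to $G[U]$ with classes $U\cap A$ and $U\cap B$. Let $M$ be the size of the clusters. Call an ordered $k$-tuple $f=(f_1,\dots,f_k)$ of distinct clusters \emph{good} if it is $\zeta$-regular, has density at least $\gamma^4$, and satisfies $f_1\subseteq A$ and $f_2,\dots,f_k\subseteq B$. At most $(O(\zeta)+\gamma^4)n^k<\gamma^3n^k$ ordered edges in $U^k\cap(A\times B^{k-1})$ lie in no good tuple.

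Maximise $\sum_fx_f$ over non-negative weights $x_f$ on the good tuples, subject to
\[
\sum_{(f,j):\,f_j=V_i}w_jx_f\le1\qquad\text{for all }i\in[J].
\]
The maximum is at least $(1-\gamma/2)J$. Otherwise, by linear programming duality, there is a non-negative function $\phi$ on the clusters, with sum less than $(1-\gamma/2)J$, such that $\sum_jw_j\phi(f_j)\ge1$ for all good $f$. Give each vertex the value of its cluster, and give $V_0$ the value $0$. The mean is less than $1-\gamma/2$, yet no edge in a good tuple has cost less than $1$. This contradicts the assumption on $U$.

Let $L$ be the least multiple of $t(t+d)$ exceeding $\gamma^{-2}$. For each good $f$, greedily remove $\floor{(1-\zeta)x_fM/L}$ disjoint complete $k$-partite $k$-graphs with $w_jL$ vertices in $f_j$ for each $j$. At least $\zeta M$ vertices of each cluster always remain. So the next copy exists by regularity and Erd\H os's theorem~\cite{Erdos} that a large $k$-partite $k$-graph of positive density contains any fixed complete $k$-partite $k$-graph.

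We obtain at most $n/L\le\gamma^2n$ copies, covering at least $(1-\zeta)^2(1-\gamma/2)|U|-LJ^k$ vertices. Place the vertices of each copy in positions $0,\dots,L-1$ according to the colouring of Observation~\ref{obs:colour}, and discard the last $t-1$. This gives regular segments, and at most $\gamma n$ vertices are left uncovered.
\end{proof}

\subsection{Absorption}

\begin{lem}\label{lem:assemble}
Let $1/n\ll\gamma\ll\lambda\ll c,1/s_1,1/s_2,1/k$. Let $(A,B)$ be a frame such that $A\cup B$ is the disjoint union of a balanced set and $t-1$ vertices of $B$. Let $P$ and $Q$ be segments, possibly equal, that avoid $A\cup B$. Suppose that
\begin{enumerate}[label=\rm(\roman*)]
\item if $P'$ is $P$ or a regular segment, and $Q'$ is $Q$ or a regular segment, then at least $cn^{s_1}$ connectors of length $s_1$ join $P'$ to $Q'$;
\item every unit has at least $cn^{s_2}$ absorbers on $s_2$ vertices;
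\item every balanced set that omits at most $\lambda n$ vertices of $A\cup B$ is $\gamma$-spacious.
\end{enumerate}
Then some ordering of $A\cup B$ joins $P$ to $Q$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:select} there are disjoint regular segments $R_1,\dots,R_j$, with $j\le\lambda^2n$, among which every unit has at least $c\lambda^2n/4$ absorbers. Using (i), greedily join $P,R_1,\dots,R_j$ in this order by $j$ connectors, disjoint from each other and from all the $R_i$. This uses at most $(s_1+s_2)\lambda^2n$ vertices of $A\cup B$, so each pair in (i) is still joined by $cn^{s_1}/2$ connectors on unused vertices. There are at most $n^{2k}$ choices of a tail and a head. Hence Lemma~\ref{lem:select} gives a collection $\mathcal C$ of at most $\gamma n$ disjoint connectors on unused vertices, such that each pair in (i) is joined by at least $c\gamma n/8>\gamma^2n+1$ of them.

The vertices of $A\cup B$ outside the $R_i$ and the first $j$ connectors can be split into units and $t-1$ further vertices. Let $U$ be the union of those units that avoid all members of $\mathcal C$. By (iii) and Lemma~\ref{lem:cover}, there are disjoint regular segments $S_1,\dots,S_{j'}$ in $U$, with $j'\le\gamma^2n$, covering all but $\gamma n$ of its vertices. Join $R_j,S_1,\dots,S_{j'},Q$ in this order by distinct members of $\mathcal C$.

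We have used $j+j'$ regular segments and $j+j'+1$ connectors, so the remaining vertices of $A\cup B$ form a balanced set. Its size is at most $\gamma n+t(s_1\gamma n+1)<c\lambda^2n/4$. Split it into units, and insert each unit into a different absorber $R_i$. No head or tail changes, so the resulting sequence still joins $P$ to $Q$.
\end{proof}

\subsection{Disjoint frames}

The next lemma serves in both extremal cases. For $(k,\ell)=(3,1)$ it is close to an asymptotic form of the transversal Dirac theorem of Joos and Kim~\cite{JK}.

\begin{lem}\label{lem:partite}
Let $1/n\ll\eta\ll\eps,1/k$. Let $A,B\subseteq V$ be disjoint, with $|A|\ge\eps n$ and $|B|=(t-1)(|A|+1)$. Let $P$ and $Q$ be segments, possibly equal, that avoid $A\cup B$. Suppose that
\begin{enumerate}[label=\rm(\roman*)]
\item the vertices of $A$, the last vertex of $P$ and the first vertex of $Q$ are $\eps$-rich;
\item every vertex of $A$ has at most $\eta n$ non-neighbours in $B$, and for $2\le i\le k-1$ every supported $i$-set meeting $A$ has at most $(\sigma_i-w_1-\eps)|A\cup B|$ non-neighbours in $B$;
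\item every $t-1$ vertices of $B$ have at least $\eps n$ common neighbours in $A$.
\end{enumerate}
Then some ordering of $A\cup B$ joins $P$ to $Q$.
\end{lem}
\begin{proof}
Let $\eta\ll\gamma\ll\lambda\ll c\ll\eps,1/k$. By Lemmas~\ref{lem:rich} and~\ref{lem:assemble}, it suffices to show that a balanced set $U$ omitting at most $\lambda n$ vertices of $A\cup B$ is $\gamma$-spacious. Write $u=|U|$, so that $|U\cap A|=w_1u$, and let $\beta=\gamma/(4t)$.

Suppose that fewer than $\gamma^3n^k$ of the relevant ordered edges have cost less than $1$ under $\phi$. Order each of $U\cap A$ and $U\cap B$ by increasing $\phi$. Let $\phi^A_s$ and $\phi^B_s$ be the values of their $\lceil su\rceil$th vertices.

Choose $v_1$ among the first $\lceil\beta u\rceil$ vertices of $U\cap A$, and a neighbour $v_2$ of $v_1$ among the first $\lceil\beta u\rceil$ vertices of $U\cap B$. For $i=3,\dots,k$, choose a neighbour $v_i$ of $\{v_1,\dots,v_{i-1}\}$ among the first $\lceil(\sigma_{i-1}-w_1)u\rceil$ vertices of $U\cap B$. By (ii) there are at least $\beta u\cdot(\beta u/2)\cdot(\eps u/2)^{k-2}\ge\gamma^3n^k$ ways to do this. One of these edges has cost at least $1$, so
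\[
w_1\phi^A_\beta+w_2\phi^B_\beta+Z\ge1,\qquad\text{where }Z=\sum_{i=3}^kw_i\phi^B_{\sigma_{i-1}-w_1}.
\]
By monotonicity, and since $w_1\ge w_2\ge1/(2t)$, the mean of $\phi$ is
\[
\int_0^{w_1}\phi^A_s\,ds+\int_0^{1-w_1}\phi^B_s\,ds\ge(w_1-\beta)\phi^A_\beta+(w_2-\beta)\phi^B_\beta+Z\ge1-2t\beta=1-\gamma/2.\qedhere
\]
\end{proof}

\section{Non-extremal hypergraphs}\label{sec:nonext}

We now prove Theorem~\ref{thm:nonext}. Let $1/n\ll\gamma\ll\lambda\ll c\ll\mu$. Take $p$ with $t\le p<2t$ and $p\equiv n\pmod t$, so that $d\mid p$. Greedily choose a segment $P=v_0\dots v_p$, taking each vertex to be a neighbour of the preceding at most $k-1$ vertices. Let $A=B=V\setminus V(P)$, so that $|A|\equiv t-1\pmod t$. It suffices to verify the three conditions of Lemma~\ref{lem:assemble} with $Q=P$.

Only $O(n^{s-1})$ sequences of length $s=O(1)$ meet $P$, so we may find connectors and absorbers in the frame $(V,V)$. If $\ell\ge2$, then every vertex is $\eps$-rich and every $t-1$ vertices have at least $n/t$ common neighbours, so Lemma~\ref{lem:rich} gives (i) and (ii). If $\ell=1$, they follow from Lemma~\ref{lem:loose} and the next claim.

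\begin{claim}
If $\ell=1$, then $G$ satisfies \textup{(L)}.
\end{claim}
\begin{proof}
Let $k\ge4$. Choose $u_1\in N(x_1)$, and then $u_{i+1}\in N(u_1\dots u_i)\cap N(x_{i+1})$ for $i\in[t-1]$. There are at least $(1-2/t)n\ge n/3$ choices for each of $u_1$ and $u_2$. For $i\ge2$ there are at least $(1-\sigma_i+\eps-1/t)n\ge\eps n$ choices, as $\sigma_i\le i/t$.

Let $k=3$, and suppose that (L) fails for $x_1,x_2$. For each $u\in N(x_1)\cap N(x_2)$, every $v\in N(ux_2)$ gives a supported pair $(u,v)\in N(x_1)\times N(x_2)$. Hence $|N(x_1)\cap N(x_2)|\le4\mu n$. Take $X_1\subseteq N(x_1)$ of size $n/2$ and let $X_2=V\setminus X_1$. Then $|X_2\setminus N(x_2)|\le4\mu n$, so at most $\mu n^2+2\mu n^2$ supported pairs join $X_1$ to $X_2$. This is a sparse cut, a contradiction.
\end{proof}

The following claim gives (iii), and so completes the proof.

\begin{claim}
Every $U\subseteq A$ of size $u\ge(1-2\lambda)n$ is $\gamma$-spacious.
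\end{claim}
\begin{proof}
Suppose that fewer than $\gamma^3n^k$ ordered edges in $U$ have cost less than $1$ under $\phi$. Order $U$ by increasing $\phi$. Let $U_s$ be the set of its first $\lceil su\rceil$ vertices, and let $\phi_s$ be the largest value on $U_s$. Put $\beta=\gamma/2$ and $\nu=\mu/2$, and let
\[
z_0=\phi_\beta,\qquad z_1=\phi_{w_1-\nu},\qquad z_2=\phi_{w_1+3\lambda},\qquad Z=\sum_{i=3}^kw_i\phi_{\sigma_{i-1}}.
\]
For $i\ge2$, a supported $i$-set has at most $(\sigma_i-\eps/2)u$ non-neighbours. So every supported pair $(v_1,v_2)$ in $U$ extends in at least $(\eps u/2)^{k-2}$ ways to an ordered edge with $v_i\in U_{\sigma_{i-1}}$ for all $i\ge3$.

A vertex has at most $n/t\le(w_1+2\lambda)u$ non-neighbours, so $U_\beta\times U_{w_1+3\lambda}$ contains at least $\beta\lambda u^2$ supported pairs. Also $U_{w_1-\nu}$ contains at least $\mu n^2/4$ supported pairs, since otherwise adding at most $(\nu+2\lambda)n$ vertices to it would give a sparse set. Each of these two families of pairs extends to at least $\gamma^3n^k$ ordered edges, one of which has cost at least $1$. Therefore
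\begin{equation}\label{eq:costs}
w_1z_0+w_2z_2+Z\ge1\qquad\text{and}\qquad\sigma_2z_1+Z\ge1.
\end{equation}
On the other hand, the mean $\bar\phi=\int_0^1\phi_s\,ds$ satisfies
\[
\bar\phi\ge(w_1-\nu-\beta)z_0+(\nu+3\lambda)z_1+(w_2-3\lambda)z_2+Z.
\]
Let $\alpha=(\nu+3\lambda)/\sigma_2$, and note that $\alpha<1$ and $\alpha w_2\ge\nu/3\ge3\lambda$. Add the inequalities in \eqref{eq:costs} with coefficients $1-\alpha$ and $\alpha$. Using $z_2\ge z_0$, we get
\[
1\le\bar\phi+(\nu+\beta-\alpha w_1)z_0-(\alpha w_2-3\lambda)z_2\le\bar\phi+\beta z_0.
\]
Since $(1-\beta)z_0\le\bar\phi$, it follows that $\bar\phi\ge1-\beta=1-\gamma/2$.
\end{proof}

\section{Extremal hypergraphs with a sparse set}\label{sec:set}

In this section we prove Theorem~\ref{thm:set}. Assume that $G$ is not exceptional. Let $m=\floor{n/t}$ and $\xi=\sqrt\mu$, and take $\eta$ with $\mu\ll\eta\ll\eps$. Every vertex has at most $m$ non-neighbours, counting itself.

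\subsection{Structure}

\begin{claim}\label{cl:structure}
There are a partition $V=A\sqcup B$ with $\big||A|-m\big|\le\xi n$, and a non-empty set $X\subseteq B$ with $|X|\le\xi n$, such that the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Every vertex of $A$ has at most $2\eta n$ neighbours in $A$ and at most $3\eta n$ non-neighbours in $B$.
\item Every vertex of $B$ has at least $\eta n/2$ neighbours in $A$, and every vertex of $B\setminus X$ has at most $n/(3t^2)$ non-neighbours in $A$.
\item Every supported $i$-set meeting $A$, with $i<k$, has at least $(\tau+\eps/2)n\ge(1/2+\eps/4)|B|$ neighbours in $B$. If $i\ge2$, it has at most $(\sigma_i-w_1-\eps/2)n$ non-neighbours in $B$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $A_0$ be a sparse set. A vertex of $A_0$ has at most as many non-neighbours outside $A_0$ as it has neighbours inside $A_0$. So at most $2\mu n^2$ pairs between $A_0$ and $V\setminus A_0$ are unsupported.

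Let $A$ be the set of all vertices with at most $\eta n$ neighbours in $A_0$, and let $B=V\setminus A$. Then $|A_0\setminus A|\le2\mu n/\eta$ and $|A\setminus A_0|\le4t\mu n$, so $|A\triangle A_0|\le\xi n$. Let $X$ consist of the vertices of $B$ with more than $n/(4t^2)$ non-neighbours in $A_0$, together with one arbitrary vertex of $B$. Then $|X|\le2\mu n/\eta+8t^2\mu n+1\le\xi n$. Parts (i) and (ii) follow. A supported set meeting $A$ has at most $2\eta n$ neighbours in $A$, so (iii) follows from \eqref{eq:deg} and $2\tau\ge1-1/t$.
\end{proof}

\subsection{Balancing the sizes of $A$ and $B$}

Define the \emph{excess} of a segment $P=v_0\dots v_p$ to be
\[
\exc(P)=t\,|V(P)\cap A|-(p+t).
\]
Excess is additive when two segments are joined by a connector in the frame $(A,B)$. We seek a short segment that has both ends in $A$, covers $X$, and has excess exactly $t|A|-n$. It will be made of five types of piece. In the table, \emph{adjacent} refers to $\partial G$, and all vertices that are not prescribed will lie in $B$.

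\begin{center}
\begin{tabular}{cllll}
Type&Requires&$p$&Prescribed vertices&Excess\\ \hline
1&&$t$&$v_0,v_t\in A$, and $v_1$ adjacent to both&$t$ if $v_1\in A$, else $0$\\
2&$t\ge\ell+2$&$t$&$v_0,v_{t-1},v_t\in A$, with $v_{t-1},v_t$ adjacent&$t$\\
3&$t\ge2d$&$t+d$&$v_0,v_d,v_{t+d}\in A$, with $v_0,v_d$ adjacent&$t-d$\\
4&$\ell\ge2$&$t+d$&$v_0,v_{t+d}\in A$&$-d$\\
5&$\ell=1$&$3t$&$v_0,v_{t+1},v_{3t}\in A$&$-d$
\end{tabular}
\end{center}

Types 1 and 2 are versions of the extended cherries and extended edges of~\cite{LR}. Type 3 handles the case $t=\ell+1$, $k\ne2\ell+1$.

\begin{claim}\label{cl:pieces}
For each type, any distinct prescribed vertices extend to a segment $v_0\dots v_p$ whose other vertices lie in $B$ and avoid any given set of at most $\eta n$ vertices.
\end{claim}
\begin{proof}
The intersection of any window with $[0,p]$ lies in one of the following intervals, each of size at most $k$:
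\begin{align*}
&\text{type 1: }[0,t-1],\ [1,t];&&\text{types 3 and 4: }[0,\ell],\ [1,k],\ [d+1,t+d];\\
&\text{type 2: }[0,t-2],\ [1,t];&&\text{type 5: }[0,1],\ [1,t+1],\ [t+1,2t+1],\ [2t+1,3t].
\end{align*}
The prescribed vertices in each interval form a supported set. We fill the free positions from left to right, keeping the set of vertices placed in each interval supported. So each new vertex must be a neighbour of the current set of every interval containing its position.

At most two of these conditions matter at any step. This is clear for types 1, 2 and 5. For types 3 and 4, at positions up to $\ell$ the current set of $[1,k]$ is contained in that of $[0,\ell]$ (for type 3 note that $d\le\ell$), and later positions lie in at most two intervals. If the relevant sets meet $A$, then they have at least $\eps|B|/2$ common neighbours in $B$, by Claim~\ref{cl:structure}(iii).

The only other case is the set of $[1,k]$ in type 4, at positions beyond $\ell$. Here $\tau=1/2$, so this set has at least $(1/2+\eps)n$ neighbours. The current set of $[d+1,t+d]$ meets $A$, so it has at least $n/2$ neighbours in $B$. The two sets therefore have at least $\eps n$ common neighbours in $B$.
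\end{proof}

Write $|A|=m+x$. The next claim is where the exact bound on $\delta(\partial G)$ is used. A \emph{cherry} is a path with two edges.

\begin{claim}\label{cl:gain}
Suppose that $x\ge1$. Then $\Gamma=(\partial G)[A]$ contains $tx$ disjoint edges. If $k=2\ell+1$, it also contains $x$ disjoint cherries.
\end{claim}
\begin{proof}
The graph $\Gamma$ has minimum degree at least $|A|-m=x$ and maximum degree at most $2\eta n$. A maximal matching meets every edge, so it has at least $(x|A|/2)/(4\eta n)\ge tx$ edges.

Let $k=2\ell+1$. If $x=1$ and there is no cherry, then $\Gamma$ is a perfect matching on $n/t+1$ vertices, so $G$ is exceptional, contrary to our assumption. Let $x\ge2$, let $Z$ be the vertex set of a maximal family of disjoint cherries, and suppose that $|Z|<3x$. Each vertex of $A\setminus Z$ has at most one neighbour in $A\setminus Z$, and so at least $x-1\ge x/2$ neighbours in $Z$. Hence $(|A|-3x)x/2\le3x\cdot2\eta n$, which is false.
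\end{proof}

\subsection{Building a Hamilton cycle}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Let $\Delta=t|A|-n$. This is a multiple of $d$, with $\Delta\le tx$ and $|\Delta|=O(\xi n)$. We choose $O(\xi n)$ pieces, first fixing all their prescribed vertices disjointly.

If $x\ge1$ and $k=2\ell+1$, use the $x$ cherries of Claim~\ref{cl:gain} for pieces of type 1. If $x\ge1$ and $k\ne2\ell+1$, then $t\ge\ell+2$ or $t\ge2d$, and we use the $tx$ edges for pieces of type 2 or 3, each of excess at least $d$. If $x\le0$, take no such pieces. In each case the total excess so far is a multiple of $d$ and is at least $\Delta$.

Next, for each $v\in X$, take two unused neighbours of $v$ in $A$ and form a piece of type 1 with $v_1=v$. This is possible by Claim~\ref{cl:structure}(ii), and these pieces have excess $0$. Finally, add pieces of type 4 or 5 until the total excess is exactly $\Delta$.

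By Claim~\ref{cl:pieces}, all these pieces extend to disjoint segments. Their ends lie in $A$, whose vertices are $(\eps/4)$-rich. So by Lemma~\ref{lem:rich}(i), and as $\xi\ll\eps$, we can greedily join them by disjoint connectors into one segment $P$. It has $O(\xi n)$ vertices, has both ends in $A$, contains $X$, and satisfies $\exc(P)=\Delta$.

Let $A'=A\setminus V(P)$ and $B'=B\setminus V(P)$. The equation $\exc(P)=t|A|-n$ says that $n-|V(P)|=t|A'|+t-1$, that is, $|B'|=(t-1)(|A'|+1)$. As $X\subseteq V(P)$, every $t-1$ vertices of $B'$ have at least $|A'|-n/(3t)\ge n/(2t)$ common neighbours in $A'$. Together with Claim~\ref{cl:structure}, this shows that Lemma~\ref{lem:partite} applies to $(A',B')$ and $Q=P$, with $\eps/8$ and $3\eta$ in place of $\eps$ and $\eta$. So an ordering of $V\setminus V(P)$ joins $P$ to itself, which gives a Hamilton $\ell$-cycle.
\end{proof}

\section{Extremal hypergraphs with a sparse cut}\label{sec:cut}

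\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Here $t=2$, $\delta(\partial G)\ge n/2$ and $\delta^*(G)\ge(1/4+\eps)n$. Assume that $G$ is not exceptional. Let $\xi=\sqrt\mu$ and $\mu\ll\eta\ll\eps$, and let $X_1,X_2$ be a sparse cut.

Let $T_i$ be the set of vertices of $X_i$ with at most $\eta n$ neighbours in $X_{3-i}$. Then $|X_i\setminus T_i|\le\xi n$, and each vertex of $T_i$ has at most $\eta n$ non-neighbours in $X_i$. Moreover,
\begin{equation}\label{eq:side}
\text{every supported set of size at most $2$ meeting $T_i$ has at least $(1/4+\eps/2)n$ neighbours in $T_i$.}
\end{equation}
In particular, no pair between $T_1$ and $T_2$ is supported.

Let $Y_i$ be the set of vertices with a neighbour in $T_i$. Then $T_i\subseteq Y_i\setminus Y_{3-i}$, and by \eqref{eq:side} every vertex of $Y_i$ has at least $n/4$ neighbours in $T_i$. Every supported pair has a neighbour in $T_1\cup T_2$, and so lies inside $Y_1$ or inside $Y_2$. Hence $Y_1\cup Y_2=V$. As $Y_i$ contains a vertex of $T_i$ and all of its neighbours, $|Y_i|\ge n/2+1$. Thus $K=Y_1\cap Y_2$ has at least two vertices; fix two of them, $x$ and $y$.

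There is a partition $V\setminus\{x,y\}=V_1\sqcup V_2$ with $T_i\subseteq V_i\subseteq Y_i$ and both $|V_i|$ odd. Indeed, if $|K|\ge3$, then a third vertex of $K$ can be put on either side to correct the parity. If $|K|=2$, then the sets $V_i=Y_i\setminus K$ have size $n/2-1$ and no supported pair joins them. Since $G$ is not exceptional, $n/2-1$ is odd.

Choose distinct vertices $a_i\in T_i\cap N(x)$ and $a_i'\in T_i\cap N(y)$ for $i=1,2$. Then $P=a_1xa_2$ and $Q=a_2'ya_1'$ are segments. Let $A_i$ be a uniformly random subset of $T_i\setminus\{a_i,a_i'\}$ of size $(|V_i|-3)/2$, and let $B_i=V_i\setminus(A_i\cup\{a_i,a_i'\})$. Then $|B_i|=|A_i|+1=n/4\pm O(\xi n)$. By Chernoff's bound for the hypergeometric distribution, we may fix these sets so that every vertex of $B_i$ has at least $n/10$ neighbours in $A_i$, and every set in \eqref{eq:side} has at least $(1/8+\eps/5)n\ge(1/2+\eps/2)|B_i|$ neighbours in $B_i$. Also, each vertex of $A_i$ has at most $2\eta n$ non-neighbours in $B_i$.

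As $\sigma_2-w_1=1/4$, Lemma~\ref{lem:partite} applies to both frames $(A_i,B_i)$, with $\eps/5$ and $2\eta$ in place of $\eps$ and $\eta$. It gives an ordering $C_2$ of $A_2\cup B_2$ joining $P$ to $Q$, and an ordering $C_1$ of $A_1\cup B_1$ joining $Q$ to $P$. Then $PC_2QC_1$ is a loose Hamilton cycle.
\end{proof}

\section{Open problems}\label{sec:open}

The term $\tau$ in \eqref{eq:deg} arises from our constructions of connectors and absorbers. Example~\ref{ex:KK} shows that it is needed for tight cycles, but we do not know its best value for general $k$ and $\ell$. When $d\nmid k$ we have $1-\sigma_{k-1}=1/(t+d)$, which is exactly the co-degree threshold of~\cite{KMO}. It would be interesting to determine which degree sequences force a Hamilton $\ell$-cycle in this case.

One could also ask for the exact bound on $\delta^*(G)$ in Corollary~\ref{cor:two}, without the term $\eps n$. For $(k,\ell)=(3,2)$ this includes the exact co-degree problem for tight Hamilton cycles in $3$-graphs.

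\end{document}
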